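\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}[1]{|\!|\!|#1|\!|\!|}

\title{Rotations-reducibility by a linear cheap trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Argentieri and Fayad on the rotations-reducibility of smooth and finitely differentiable $SL(2,\R)$ cocycles close to a constant rotation, over an arbitrary irrational rotation of the circle. Each step of the proof solves one scalar linear equation approximately, by summing a geometric series.
\end{abstract}

\subsection*{Introduction}

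Let $\T=\R/\Z$. An irrational number $\alpha$ and a map $A:\T\to SL(2,\R)$ define the quasi-periodic cocycle
\[
(\alpha,A):\T\times\R^2\to\T\times\R^2,\qquad (x,y)\mapsto(x+\alpha,A(x)y).
\]
A change of coordinates $B(x)$ in the fibers replaces $A(x)$ by $B(x+\alpha)A(x)B(x)^{-1}$. The cocycle is \emph{reducible} if this matrix can be made constant. It is \emph{rotations-reducible} if the matrix can be made equal to $R_{\phi(x)}$, where $R_\phi$ is the rotation of angle $2\pi\phi$.

For Diophantine $\alpha$, the reducibility of cocycles close to a constant goes back to Dinaburg and Sinai \cite{DS} and to Eliasson \cite{E}. For Liouville $\alpha$, even the cocycles $R_{\phi(\cdot)}$ need not be reducible, so rotations-reducibility is the natural goal. Avila, Fayad and Krikorian \cite{AFK} obtained it for analytic cocycles and all irrational $\alpha$, under a condition of large measure on the fibered rotation number. Hou and You \cite{HY} treated analytic systems in continuous time, and Cheng, Ge, You and Zhou \cite{CGYZ} treated some ultradifferentiable classes. The smooth and finitely differentiable cases are due to Argentieri and Fayad \cite{AF}. Our purpose is to give a simpler proof of their theorem.

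When $A$ is homotopic to the identity, its action on the directions of $\R^2$ lifts to a map $(x,y)\mapsto(x+\alpha,y+d(x,y))$ of $\T\times\R$, with angles counted in turns. The Birkhoff averages of $d$ converge to a constant \cite{H}. Its class in $\T$ is the \emph{fibered rotation number} $\rho(\alpha,A)$. Let $(q_n)$ be the denominators of the best approximations of $\alpha$, and let $\dist{\cdot}$ be the distance to $\Z$. Given $\epsilon>0$, put
\[
Q(\alpha)=\Big\{\rho\in\T:\ \dist{2q_n\rho}\ge\frac{\epsilon}{4(n+1)^2}\ \text{ for all } n\ge0\Big\}.
\]
The complement of $Q(\alpha)$ has measure at most $\sum_{n\ge0}\epsilon/(2(n+1)^2)<\epsilon$.

\begin{theorem}\label{main}
Let $\epsilon>0$ and let $r\ge4$ be an integer. The following holds for all $\epsilon_0>0$ below a threshold that depends only on $\epsilon$ and $r$. Let $\alpha$ be irrational, $A\in C^\infty(\T,SL(2,\R))$ and $R\in SO(2,\R)$, and assume that
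\[
\|A-R\|_{50r}<\epsilon_0,\qquad \rho:=\rho(\alpha,A)\in Q(\alpha).
\]
Then there are $B\in C^\infty(\T,SL(2,\R))$ and $\phi\in C^\infty(\T,\R)$ such that
\[
B(x+\alpha)A(x)B(x)^{-1}=R_{\phi(x)}
\]
and, for a suitable lift of $\rho$ to $\R$,
\[
\|B-\Id\|_r<\sqrt{\epsilon_0},\qquad \|\phi-\rho\|_r<\sqrt{\epsilon_0}.
\]
\end{theorem}

This contains \cite[Theorem 1]{AF}, which assumes $r\ge200$ and asserts the existence of some set $Q(\alpha)$ whose complement has measure less than $\epsilon$.

\medskip
\noindent{\bf Finite regularity.} If $A$ is only of class $C^{50r}$, the same conclusion holds with $B$ and $\phi$ of class $C^r$. We prove the two versions together.

\medskip
\noindent{\bf Consequences.} For Diophantine $\alpha$, the function $\phi-\int\phi$ is a smooth coboundary, so the theorem gives smooth reducibility. Applications to quasi-periodic Schr\"odinger operators are described in \cite{AF}, and we do not revisit them.

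\medskip
\noindent{\bf What is new, and outline of the proof.} The proofs in \cite{AFK,AF} rest on the \emph{cheap trick} of Fayad and Krikorian \cite{FK}. The $q_n$-th iterate of the cocycle lies over a very small translation, so conjugating its matrices to rotations point by point almost conjugates the iterate itself. To carry this out, \cite{AF} needs a special subsequence of $(q_n)$, a normal form for elliptic matrices, and bounds on the derivatives of products of $q_n$ matrices. It also needs a commutation argument to return from the iterate to the original cocycle.

We linearize first and use the cheap trick afterwards. Suppose that a cocycle differs from $R_{\phi(\cdot)}$ by a small term, encoded by a function $f:\T\to\C$. Removing $f$ to first order amounts to solving
\begin{equation}\label{L}\tag{$\mathcal L$}
u-Uu=f,\qquad\text{where}\quad Uu(x)=e^{-4\pi i\phi(x)}u(x+\alpha).
\end{equation}
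Let $q=q_n$. On trigonometric polynomials of degree much smaller than $q_{n+1}$, the operator $U^q$ is close to the scalar $e^{-4\pi iq\rho}$. This scalar stays away from $1$ because $\rho\in Q(\alpha)$. Hence $1-U^q$ can be inverted, up to a very small error, by a geometric series. The return to \eqref{L} is the identity
\[
(1-U)(1+U+\dots+U^{q-1})=1-U^q .
\]
None of the four ingredients listed above is needed. In particular, an elementary bound on Birkhoff sums (Lemma \ref{birk}) allows us to use any denominator $q_n$, so there is no distinction between Diophantine and Liouville scales. Moreover, our approximate conjugacies are trigonometric polynomials. Their high derivatives are controlled by Bernstein's inequality, and a single recursion for $\sup|f|$ gives both the $C^r$ bounds and the smoothness of the limit.

The iteration is a Newton scheme with smoothing and with approximate solutions of the linearized equation, in the manner of Moser \cite{M}. In this respect it is closer to classical KAM theory than the scheme of \cite{AF}. Equations with a variable coefficient like \eqref{L} have been solved approximately over Liouville rotations before, in analytic or ultradifferentiable classes; see \cite{KWYZ,CWW}. There one first removes part of the coefficient by solving a truncated cohomological equation, a step that we avoid. Lemma \ref{birk} is a variant of the Fourier estimates of Birkhoff sums in \cite{AFK,AF}. No result of these papers is used below.

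\medskip
\noindent{\bf Plan of the paper.} Section \ref{s.not} fixes the notation. In Section \ref{s.step} we state the inductive step and deduce Theorem \ref{main} from it. Equation \eqref{L} is treated in Section \ref{s.lin}, using the bound on Birkhoff sums of Section \ref{s.birk}. The inductive step is proved in Section \ref{s.proof}. The Appendix recalls the calculus inequalities that we use.

\section{Notations and preliminaries}\label{s.not}

We write $e(x)=e^{2\pi ix}$, so that $4\dist{x}\le|e(x)-1|\le2\pi\dist{x}$. For a function $g$ on $\T$, we denote its Fourier coefficients by $\hat g(l)$ and set
\[
|g|_0=\sup_\T|g|,\qquad \|g\|_k=\sum_{h=0}^k|D^hg|_0,\qquad S_jg(x)=\sum_{h=0}^{j-1}g(x+h\alpha).
\]
Matrices carry the operator norm. \emph{Polynomial} always means trigonometric polynomial, and $\Pi_N$ is the smooth truncation to degree $N$ of Lemma \ref{poly}. The letter $C$ stands for absolute constants, while $C_k$, $C(s,L)$, etc.\ depend only on the indicated quantities. No constant depends on $\alpha$. Functions are smooth, except in the finite regularity version. In that version the data are of class $C^{50r}$, and the index $s$ used below is restricted to $s+4\le50r$.

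The denominators $1=q_0<q_1<\cdots$ satisfy $q_{n+2}\ge2q_n$. We use the standard inequalities
\begin{equation}\label{cf}
\dist{q_n\alpha}<\frac1{q_{n+1}},\qquad
\dist{l\alpha}>\frac1{2q_n}\ \ (0<|l|<q_n),\qquad
q_n\ge2^{(n-k-1)/2}q_k\ \ (k\le n).
\end{equation}

Identify $\R^2$ with $\C$. Then $R_\phi$ is multiplication by $e(\phi)$, and a real $2\times2$ matrix is a map $z\mapsto az+b\bar z$, with determinant $|a|^2-|b|^2$. For $u\in\C$ let
\[
P_uz=z+u\bar z .
\]
A matrix of positive determinant equals $\lambda R_\phi P_f$, where $a=\lambda e(\phi)$ with $\lambda>0$, and where $f=b/a$ is the usual Beltrami coefficient. We have $|f|<1$, and $f=0$ exactly when the matrix is a positive multiple of a rotation.

Write $R=R_\theta$ with $\theta\in\R$. We allow conjugacies $B$ of any positive determinant, and define $\phi_B$ and $f_B$ by
\[
B(x+\alpha)A(x)B(x)^{-1}=\lambda_B(x)\,R_{\phi_B(x)}\,P_{f_B(x)} .
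\]
Our aim is to achieve $f_B=0$.

\begin{lemma}\label{basic}
There is an absolute constant $\delta_0\in(0,1)$ such that, if $|A-R|_0\le\delta_0$ and $|B-\Id|_0\le\delta_0$, then $\phi_B$ has a real determination close to $\theta$, and
\begin{gather}
\|\phi_B-\theta\|_k+\|f_B\|_k\le C_k\big(\|A-R\|_k+\|B-\Id\|_k\big)\qquad(k\ge0),\label{tame}\\
\dist{\rho(\alpha,A)-\hat\phi_B(0)}\le|f_B|_0.\label{rot}
\end{gather}
\end{lemma}

\begin{proof}
The pair $(\phi_B(x)-\theta,f_B(x))$ is a smooth function of
\[
\big(B(x+\alpha)-\Id,\ A(x)-R,\ B(x)-\Id\big)
\]
near the origin. This function vanishes at the origin, and its derivatives are bounded uniformly in $\theta$. So \eqref{tame} follows from Lemma \ref{comp}(i).

Since $B$ is close to the identity, its action on directions has a lift with bounded displacement. Conjugation by $B$ therefore preserves the fibered rotation number. The matrix $\lambda R_\phi P_f$ turns a vector $z$ by $\phi+\frac1{2\pi}\arg(1+f\bar z/z)$, which differs from $\phi$ by at most $|f|$. The Birkhoff averages of $\phi_B$ converge to $\hat\phi_B(0)$, and \eqref{rot} follows.
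\end{proof}

\section{The inductive step}\label{s.step}

\begin{proposition}\label{step}
Given $\epsilon>0$, there are $\delta\in(0,\delta_0]$ and $t_*\ge4$ with the following property. Assume that $\|A-R\|_4\le\delta$ and $\rho(\alpha,A)\in Q(\alpha)$. Let $t\ge t_*$ be an integer, and let $B$ be a polynomial with values in real $2\times2$ matrices such that
\[
\deg B\le2t^4,\qquad\|B-\Id\|_4\le\delta,\qquad|f_B|_0\le t^{-9}.
\]
Then there is a complex polynomial $u$, with $\deg u\le t^8$ and $|u|_0\le t^8|f_B|_0$, such that $B'=P_uB$ satisfies
\begin{equation}\label{rec}
|f_{B'}|_0\le2t^{16}|f_B|_0^3+K_s\,t^{-s}\qquad\text{for every }s\ge1.
\end{equation}
Here $K_s$ depends only on $s$ and on an upper bound for $\|A-R\|_{s+4}$.
\end{proposition}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Set $t_0=\lfloor\epsilon_0^{-1/(25r)}\rfloor$ and $t_{j+1}=t_j^2$. We take $\epsilon_0$ small, hence $t_0$ large, in terms of $\epsilon$ and $r$ only. Starting from $B_0=\Id$, we construct polynomials $B_j$ such that
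\begin{equation}\label{ind}
\deg B_j\le2t_j^4,\qquad\|B_j-\Id\|_r\le\delta,\qquad\eta_j:=|f_{B_j}|_0\le t_j^{-24r}.
\end{equation}
This holds for $j=0$, since \eqref{tame} gives $\eta_0\le C\epsilon_0\le Ct_0^{-25r}$.

Suppose that \eqref{ind} holds up to the index $j$. Let $B_{j+1}=P_{u_j}B_j$ be given by Proposition \ref{step} with $t=t_j$. We use \eqref{rec} with $s=48r+1$. As $s+4\le50r$, the constant $K_s$ depends only on $r$, and
\[
\eta_{j+1}\le2t_j^{16-72r}+K_st_j^{-48r-1}\le t_j^{-48r}=t_{j+1}^{-24r}.
\]
Both $B_{j+1}$ and $B_{j+1}-B_j$ have degree at most $2t_j^4+t_j^8\le2t_{j+1}^4$. Also $|B_{j+1}-B_j|_0\le2|u_j|_0\le2t_j^8\eta_j$. By Bernstein's inequality (Lemma \ref{poly}),
\begin{equation}\label{incr}
\|B_{j+1}-B_j\|_k\le C_k\,t_j^{8k+8}\,\eta_j\qquad(k\ge0).
\end{equation}
For $k=r\ge4$ the right side is at most $C_rt_j^{-14r}$. Summing over the indices up to $j$ gives $\|B_{j+1}-\Id\|_r\le2C_rt_0^{-14r}\le\delta$, which completes the induction.

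It follows that $B_j$ converges in $C^r$ to a map $B_\infty$ with $f_{B_\infty}=0$ and $\|B_\infty-\Id\|_r\le C_r\epsilon_0^{14/25}$. Put $B=(\det B_\infty)^{-1/2}B_\infty$ and $\phi=\phi_{B_\infty}$. The matrix $B(x+\alpha)A(x)B(x)^{-1}$ is a positive multiple of $R_{\phi(x)}$ and has determinant $1$, so it equals $R_{\phi(x)}$. By \eqref{rot}, $\hat\phi(0)$ is a lift of $\rho$. Lemma \ref{comp}(i) and \eqref{tame} give
\[
\|B-\Id\|_r+\|\phi-\hat\phi(0)\|_r\le C_r\epsilon_0^{14/25}<\sqrt{\epsilon_0}.
\]
This proves the finite regularity version.

Now let $A$ be smooth, so that \eqref{rec} is available for all $s$, with $K_s$ independent of $j$. Suppose that $\eta_j=O(t_j^{-\sigma})$ as $j\to\infty$, for some integer $\sigma\ge18$. Taking $s=2\sigma+2$, we get
\[
\eta_{j+1}=O\big(t_j^{16-3\sigma}+t_j^{-2\sigma-2}\big)=O\big(t_{j+1}^{-\sigma-1}\big).
\]
Starting from $\sigma=24r$, we conclude that $\eta_j=O(t_j^{-\sigma})$ for every $\sigma$. By \eqref{incr}, the sequence $B_j$ converges in every $C^k$. Hence $B$ and $\phi$ are smooth.
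\end{proof}

\section{The linear cheap trick}\label{s.lin}

In this section we solve \eqref{L} approximately. Recall that $Ug=e(-2\phi)\,g(\cdot+\alpha)$. For real $\phi$, this operator preserves the norm $|\cdot|_0$.

\begin{proposition}\label{lin}
Given $\epsilon>0$, there are $\delta_1>0$ and $t_*\ge4$ with the following property. Let $\rho\in Q(\alpha)$, let $t\ge t_*$ be an integer, and let $\phi:\T\to\R$ and $f:\T\to\C$ satisfy
\[
|D^4\phi|_0\le\delta_1,\qquad\dist{\rho-\hat\phi(0)}\le t^{-9},\qquad|f|_0\le t^{-9}.
\]
Then there is a polynomial $u$, with $\deg u\le t^8$ and $|u|_0\le t^8|f|_0$, such that
\[
|u-Uu-f|_0\le C(s,L)\,t^{-s}
\]
for all $s\ge1$ and $L\ge1$ for which
\begin{equation}\label{scale}
|D^sf|_0\le Lt^{4s}\qquad\text{and}\qquad\|D\phi\|_{k+3}\le Lt^{4k}\quad(0\le k\le s).
\end{equation}
\end{proposition}

The powers of $t$ play the following roles. By \eqref{scale}, the data oscillate at frequencies up to about $t^4$, and we truncate them at $t^5$. Summing $t$ terms of a geometric series raises the degree to $t^6$. We choose $q_n\le t^7<q_{n+1}$, and we truncate the solution at $t^8$.

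\begin{proof}
\emph{Step 1: the $q$-th iterate is almost a scalar.} Choose $n$ with $q:=q_n\le t^7<q_{n+1}$. By \eqref{cf}, $n+1\le C\log t$. Put $\mu=e(-2q\rho)$. Since $\rho\in Q(\alpha)$,
\begin{equation}\label{gap}
|1-\mu|\ge\epsilon\,(n+1)^{-2}.
\end{equation}
The iterates of $U$ are $U^jg=e(-2S_j\phi)\,g(\cdot+j\alpha)$. By Lemma \ref{birk} below, the coefficient $w=e(-2S_q\phi)$ of $U^q$ satisfies
\[
|w-\mu|_0\le4\pi\big(|S_q\phi-q\hat\phi(0)|_0+q\dist{\rho-\hat\phi(0)}\big)\le4\pi\big(2^{-n/2}\delta_1+t^{-2}\big).
\]
Define
\[
\tilde w=\Pi_{t^5}w,\qquad\tilde f=\Pi_{t^5}f,\qquad Vg=\tilde w\,g(\cdot+q\alpha),\qquad E=\frac{V-\mu}{1-\mu}.
\]
As $\Pi_N$ fixes constants, $|\tilde w-\mu|_0\le C|w-\mu|_0$. If $g$ is a polynomial of degree at most $t^6$, then Bernstein's inequality and $\dist{q\alpha}<t^{-7}$ give $|g(\cdot+q\alpha)-g|_0\le2\pi t^{-1}|g|_0$. With \eqref{gap}, we obtain for such $g$
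\begin{equation}\label{half}
|Eg|_0\le C\epsilon^{-1}(n+1)^2\big(2^{-n/2}\delta_1+t^{-1}\big)|g|_0\le\tfrac12|g|_0 .
\end{equation}
The last inequality holds if $\delta_1$ is small and $t_*$ is large in terms of $\epsilon$, because $(n+1)^22^{-n/2}$ is bounded and $n+1\le C\log t$.

\smallskip
\emph{Step 2: the solution.} The operator $E$ raises the degree by at most $t^5$. Thus $E^j\tilde f$ has degree at most $t^6$ for $j<t$, and \eqref{half} gives $|E^j\tilde f|_0\le2^{-j}|\tilde f|_0$ for $j\le t$. Set
\[
v=\frac1{1-\mu}\sum_{j=0}^{t-1}E^j\tilde f,\qquad\tilde u=\sum_{j=0}^{q-1}U^jv,\qquad u=\Pi_{t^8}\tilde u .
\]
Then $\deg v\le t^6$ and $|v|_0\le C\epsilon^{-1}(\log t)^2|f|_0$. For $t_*$ large, it follows that
\[
t^7|v|_0\le1,\qquad|u|_0\le Ct^7|v|_0\le t^8|f|_0 .
\]
Since $1-V=(1-\mu)(1-E)$, the two geometric sums give
\[
(1-V)v=\tilde f-E^t\tilde f,\qquad(1-U)\tilde u=(1-U^q)v .
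\]
Therefore
\[
u-Uu-f=(1-U)(u-\tilde u)+(V-U^q)v+(\tilde f-f)-E^t\tilde f,
\]
and so
\begin{equation}\label{err}
|u-Uu-f|_0\le2|u-\tilde u|_0+|w-\tilde w|_0+|f-\tilde f|_0+C\,2^{-t}.
\end{equation}

\smallskip
\emph{Step 3: the truncation errors.} Assume \eqref{scale}, and let $1\le k\le s$. Lemma \ref{birk}, applied to the function $D^k\phi$ of mean zero, gives
\[
|D^kS_q\phi|_0\le|D^{k+4}\phi|_0\le Lt^{4k}.
\]
For $j<q$ the trivial bound is enough:
\[
|D^kS_j\phi|_0\le t^7|D^k\phi|_0\le Lt^{7+4(k-1)}\le Lt^{7k}.
\]
Lemma \ref{comp}(ii) now gives, for $0\le k\le s$ and $j<q$,
\[
|D^kw|_0\le C(s,L)t^{4k},\qquad|D^ke(-2S_j\phi)|_0\le C(s,L)t^{7k}.
\]
Also $|D^kv|_0\le(2\pi t^6)^k|v|_0$. By the Leibniz rule and $q|v|_0\le1$, we get $|D^s\tilde u|_0\le C(s,L)t^{7s}$.

Thus the $s$-th derivatives of $\tilde u$, $w$, $f$ are at most $C(s,L)$ times $t^{7s}$, $t^{4s}$, $t^{4s}$ respectively. These functions are truncated at the degrees $t^8$, $t^5$, $t^5$. By Lemma \ref{poly}(ii), each of the first three terms on the right of \eqref{err} is at most $C(s,L)t^{-s}$. So is the fourth.
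\end{proof}

\section{Birkhoff sums at the denominators}\label{s.birk}

\begin{lemma}\label{birk}
For every irrational $\alpha$, every $n\ge0$ and every $g\in C^4(\T,\C)$,
\[
|S_{q_n}g-q_n\hat g(0)|_0\le2^{-n/2}|D^4g|_0 .
\]
\end{lemma}

\begin{proof}
For $l\ne0$ let $\sigma_l=\big|\sum_{j=0}^{q_n-1}e(jl\alpha)\big|$. We claim that $\sigma_l\le2\pi l^22^{-n/2}$. If $|l|\ge q_n$, then $\sigma_l\le q_n\le l^2/q_n$, and the claim follows from $q_n\ge2^{(n-1)/2}$. Otherwise $q_{k-1}\le|l|<q_k$ for some $1\le k\le n$, and \eqref{cf} gives
\[
\sigma_l=\frac{|e(q_nl\alpha)-1|}{|e(l\alpha)-1|}\le\pi|l|\,\frac{q_k}{q_{n+1}}\le\pi|l|\,2^{(k-n)/2}.
\]
Since $2^{k/2}\le2q_{k-1}\le2|l|$, the claim holds in this case too. Finally $|\hat g(l)|\le(2\pi l)^{-4}|D^4g|_0$ and $\sum_{l\ne0}2\pi l^2(2\pi l)^{-4}<1$, so summing the Fourier series proves the lemma.
\end{proof}

\section{Proof of Proposition \ref{step}}\label{s.proof}

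Take $\delta_1$ and $t_*$ from Proposition \ref{lin}, and write $\phi=\phi_B$, $f=f_B$. By \eqref{tame}, $|D^4\phi|_0\le C\delta$, which is at most $\delta_1$ if $\delta$ is small. By \eqref{rot}, $\dist{\rho(\alpha,A)-\hat\phi(0)}\le t^{-9}$. So Proposition \ref{lin} provides a polynomial $u$ with $\deg u\le t^8$ and $|u|_0\le t^8|f|_0\le\frac14$.

Bernstein's inequality, applied to $D^4B$, gives $\|B-\Id\|_{k+4}\le C_kt^{4k}$ for all $k\ge0$. By \eqref{tame}, condition \eqref{scale} then holds for each $s$, with an $L$ that depends only on $s$ and on a bound for $\|A-R\|_{s+4}$. Hence
\begin{equation}\label{small}
|u-Uu-f|_0\le C(s,L)\,t^{-s}.
\end{equation}

It remains to compute $f_{B'}$ for $B'=P_uB$. From the definition of $P_u$ we have
\[
P_cR_\phi=R_\phi P_{e(-2\phi)c},\qquad P_u^{-1}=(1-|u|^2)^{-1}P_{-u}.
\]
So $B'(x+\alpha)A(x)B'(x)^{-1}$ is a positive multiple of $R_\phi P_{Uu}P_fP_{-u}$, evaluated at $x$. Moreover,
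\[
P_aP_bP_c\,z=(1+a\bar b+a\bar c+b\bar c)\,z+(a+b+c+a\bar bc)\,\bar z .
\]
With $(a,b,c)=(Uu,f,-u)$ this gives
\[
f_{B'}=\frac{(Uu+f-u)-(Uu)\bar fu}{1+(Uu)\bar f-(Uu)\bar u-f\bar u}.
\]
The denominator has modulus at least $\frac12$, since $|u|_0,|f|_0\le\frac14$. Therefore
\[
|f_{B'}|_0\le2|u-Uu-f|_0+2|u|_0^2|f|_0,
\]
and \eqref{rec} follows from \eqref{small} and $|u|_0\le t^8|f|_0$. \qed

\section{Appendix}

The following facts are classical.

\begin{lemma}\label{poly}
\begin{enumerate}
\item[(i)] (Bernstein's inequality.) A polynomial $g$ of degree at most $N$ satisfies $|Dg|_0\le2\pi N|g|_0$.
\item[(ii)] For $N\ge1$ there is a linear operator $\Pi_N$, which fixes constants and takes values in the polynomials of degree at most $N$, such that
\[
|\Pi_Ng|_0\le C|g|_0,\qquad|g-\Pi_Ng|_0\le C_sN^{-s}|D^sg|_0\quad(s\ge1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), see \cite[Chapter X]{Z}. For (ii), fix a Schwartz function $\kappa$ on $\R$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Set $\Pi_Ng(x)=\int_\R\kappa(y)g(x-y/N)\,dy$. This is a polynomial of degree at most $N$, and the first bound is clear. The second follows from Taylor's formula, since $\int\kappa=1$ and $\int y^h\kappa(y)\,dy=0$ for $h\ge1$.
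\end{proof}

\begin{lemma}\label{comp}
\begin{enumerate}
\item[(i)] Let $G$ be smooth near a closed ball centered at the origin of a Euclidean space, with $G(0)=0$. If $g$ maps $\T$ into this ball, then $\|G\circ g\|_k\le K\|g\|_k$, where $K$ depends only on $k$, the ball, and the $C^{k+1}$ norm of $G$ on it.
\item[(ii)] If $\psi$ is real and $|D^k\psi|_0\le LN^k$ for $1\le k\le s$, then $|D^ke(\psi)|_0\le C(s,L)N^k$ for $0\le k\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the chain rule, for $h\ge1$ the derivative $D^h(G\circ g)$ is a sum of at most $C_h$ terms
\[
D^mG(g)\big(D^{h_1}g,\dots,D^{h_m}g\big),\qquad h_i\ge1,\quad h_1+\dots+h_m=h .
\]
This gives (ii), because the derivatives of $e(\cdot)$ are bounded on $\R$. For (i), Hadamard's interpolation inequality $|D^{h_i}g|_0\le C_h|g|_0^{1-h_i/h}\|g\|_h^{h_i/h}$ bounds each term by a constant times $|g|_0^{m-1}\|g\|_h$. The case $h=0$ is the mean value inequality.
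\end{proof}

\end{document}
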